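\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}

\title{Boltzmann Collision Term at Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the on-shell collision term of a massive scalar field with quartic
coupling $\lambda$ in three space dimensions. For a real field we prove that it
exists through order $\lambda^4$, that is, including all four-loop
self-energies. For a charged plasma the fourth order can diverge
logarithmically, and we compute the coefficient in closed form. A power counting
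valid for any number of loops shows that the strongest divergences of the
skeleton expansion come from a single chain of bubbles. Summing this chain gives
a Boltzmann collision term with a non-negative, symmetric scattering
probability. It contains a charge exchange term of order
$\lambda^4\ln(1/\lambda)$.
\end{abstract}

\maketitle

\section{Introduction}

A weakly coupled plasma out of equilibrium is usually described by a Boltzmann
equation. Its collision term has the standard form
\beq
  \partial_t f_p=\int_{kp'k'}|{\cal M}|^2
  \big[(1+f_p)(1+f_k)f_{p'}f_{k'}-f_pf_k(1+f_{p'})(1+f_{k'})\big],
\label{standard}
\eeq
where the integral runs over the on-shell phase space. In field theory this is
the first term of an expansion in the coupling. One would like to know how far
the expansion can be continued, and whether the higher terms keep this form.

Carrington and Mr\'owczy\'nski evaluated selected self-energy diagrams with up
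to four loops~\cite{CM}. Weinstock obtained the standard form for the diagrams
that describe tree level scattering of any number of particles, and argued that
it has no systematic extension to loop corrections~\cite{W}. More is known about
the algebra of these corrections. Off shell, the collision term can be
decomposed into multi-particle processes whose rates need not be
positive~\cite{IKV}. Cutting rules with retarded amplitudes write the
self-energy as a sum of squares~\cite{CH,HKL}. The work closest to ours is that
of Hu and Rosenhaus~\cite{HR}. Building on results for classical
waves~\cite{RSSS}, they found the form~(\ref{standard}) at order $\lambda^3$,
with a medium dependent probability, and gave rules for writing down any higher
order.

Such rules do not decide whether the resulting on-shell integrals exist.
Divergences are known in the density expansion of gases~\cite{DC,KD}, for scale
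invariant turbulent spectra~\cite{RF}, and in a one-dimensional wave
model~\cite{TKO}. Diagrams of any order have been estimated for damped and
driven waves~\cite{DK}. For a massive field with smooth distribution functions
in three dimensions, we know of no earlier result that settles the existence of
the fourth order.

Here we settle it, keeping every diagram. For a real field, and for a complex
field with equal particle and antiparticle distributions, the collision term
exists through order $\lambda^4$. Otherwise the fourth order contains a
logarithmic divergence with a coefficient $L$ that we compute. We bound the
divergences of all higher orders and identify the diagrams that dominate them.
Their sum leads to a collision term of the form~(\ref{standard}), with the
expansion
\beq
  C=\lambda^2C_2+\lambda^3C_3+\lambda^4\ln(1/\lambda)\,L+O(\lambda^4).
\label{expansion}
\eeq
We use a smooth momentum cutoff, and our statements about the field theory hold
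order by order in perturbation theory.

Section~\ref{sec:basics} sets up the diagrams. Section~\ref{sec:coll} contains
the results and proofs for the complex field. The real field is treated in
section~\ref{sec:real}, and section~\ref{sec:disc} discusses the scope of the
results.

\section{Basics}
\label{sec:basics}

We consider a complex field of mass $m>0$ with the interaction
\beq
  H_I=\frac\lambda4\int d^3x:\!(\phi^\dagger\phi)^2\!:\,,\qquad
  \phi(x)=\int\frac{d^3k}{(2\pi)^3}\frac{u(\vk)}{\sqrt{2\omega_k}}
  \big(a_\vk e^{-ikx}+b^\dagger_\vk e^{ikx}\big).
\eeq
Here $\lambda>0$, $\omega_k=(\vk^2+m^2)^{1/2}$, and the cutoff function $u$ is
real, even, smooth and compactly supported. At time zero the state is
homogeneous and Gaussian, with smooth particle and antiparticle distributions
$f_\pm(\vk)\ge0$ and no anomalous averages. Normal ordering refers to this
state. As in~\cite{W}, tadpoles are absorbed into the mass. Thus we drop the
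diagrams that fall apart when one vertex is removed, which amounts to a time
dependent mass counterterm. After normal ordering, such diagrams first occur at
order $\lambda^5$.

Let $G^{ab}$ be the contour ordered product $\br{\phi\phi^\dagger}$ of free
fields, with branch labels $a,b=\pm$. The functions $G^>=G^{-+}$ and
$G^<=G^{+-}$ are
\beq
\begin{split}
  G^>(t,\vk)&=\frac{u^2}{2\omega_k}
   \big[(1+f_+(\vk))e^{-i\omega_kt}+f_-(-\vk)e^{i\omega_kt}\big],\\
  G^<(t,\vk)&=\frac{u^2}{2\omega_k}
   \big[f_+(\vk)e^{-i\omega_kt}+(1+f_-(-\vk))e^{i\omega_kt}\big].
\end{split}
\label{prop}
\eeq
The other two are built from these with step functions in time. A vertex with
label $\pm$ carries the factor $\mp i\lambda$.

We test the distributions with smooth functions $\chi_\pm$. Let
$N_\chi=\int\frac{d^3k}{(2\pi)^3}(\chi_+a^\dagger a+\chi_-b^\dagger b)$, and
write its rate of change per unit volume as
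\beq
  \frac{d}{dt}\int\frac{d^3k}{(2\pi)^3}
  \big(\chi_+f_+(t)+\chi_-f_-(t)\big)=\sum_{V\ge2}\lambda^Vr_V(t).
\label{rate}
\eeq
For an on-shell four-momentum we put $\chi(p)=\chi_+(\vp)$ if $p_0>0$, and
$\chi(p)=-\chi_-(-\vp)$ if $p_0<0$.

The change of $N_\chi$ is $\br{U^\dagger[N_\chi,U]}$, where $U$ is the evolution
operator in the interaction picture. The commutator acts on one field of $U$ at
a time. On a line with both ends in $U$, the contributions of the two ends
cancel. We are left with the connected vacuum diagrams in which one line between
a ``$+$'' and a ``$-$'' vertex is \emph{marked}:
\beq
  G^>(p)\to\chi(p)G^>(p),\qquad G^<(p)\to-\chi(p)G^<(p).
\label{mark}
\eeq
Opening the marked line gives the familiar gain and loss terms, with a
self-energy of $V$ loops.

Let $A(t_1,\dots,t_V)$ be such a diagram at fixed vertex times, integrated over
the positions of all vertices but one. It depends only on time differences. Put
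$R=\max|t_i-t_j|$. Integrating all times over $[0,t]$ gives
$\int d^{V-1}t\,(t-R)_+A$. The contribution of the diagram to $r_V(t)$ is
therefore
\beq
  \int_{R<t}d^{V-1}t\;A ,
\label{window}
\eeq
with any one vertex held at time zero. The existence of the collision term is a
question about the limit $t\to\infty$ of these integrals.

Two lines between the same vertices form a charged or a neutral bubble,
\beq
  P^{ab}(x)=G^{ab}(x)^2,\qquad Q^{ab}(x)=G^{ab}(x)G^{ba}(-x).
\eeq
The retarded bubble is $P_R=i\theta(x_0)(P^>-P^<)$, and likewise for $Q$. In
momentum space $P^\gtrless\ge0$ and $\im P_R=(P^>-P^<)/2$, while $\re Q_R$ is
even. A \emph{ring} is a cycle of $V\ge3$ bubbles. By charge conservation they
are all charged or all neutral.

Finally, the standard collision term with probability $w$, tested with $\chi$,
is
\beq
\begin{split}
  B[w]=\frac18\int\prod_{i=1}^4\frac{d^4p_i}{(2\pi)^4}\,
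  &(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,w\,(\chi_1+\chi_2-\chi_3-\chi_4)\\
  &\times\big[G^>_1G^>_2G^<_3G^<_4-G^<_1G^<_2G^>_3G^>_4\big].
\end{split}
\label{B}
\eeq
The index $i$ stands for the argument $p_i$. The possible signs of the energies
give the 2-to-2 processes among particles and antiparticles, each in the
form~(\ref{standard}).

\section{Collision term}
\label{sec:coll}

We first find the behavior of the $r_V(t)$ at large times. Then we construct a
standard collision term that accounts for it.

\subsection{Loop expansion}

Define the measure $d\mu$ and a charge density $\nu$ in velocity space by
\beq
  d\mu(\vk)=\frac{u^4\,d^3k}{(2\pi)^3\,4\omega_k^2},\qquad
  (f_+-f_-)\,d\mu=\nu(\vv)\,d^3v,\qquad \vv_k=\frac{\vk}{\omega_k}.
\eeq
Two velocities $\vv_p\ne\vv_k$ determine a straight line. The half-planes
bounded by this line are labeled by an angle $\alpha$. Let $\sigma(\alpha)$ be
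the surface integral of $\nu$ over the half-plane $\alpha$, and put
\begin{align}
  K(\vp,\vk)&=\frac1{|\vv_p-\vv_k|}\int_0^{2\pi}d\alpha\,
   \sigma(\alpha)\big[\sigma(\alpha)-2\sigma(\alpha+\pi)\big],
\label{K}\\
  J(\vp,\vk)&=(1+f_+(\vp))(1+f_-(\vk))\,f_-(\vp)f_+(\vk)\nonumber\\
   &\qquad-f_+(\vp)f_-(\vk)\,(1+f_-(\vp))(1+f_+(\vk)).
\end{align}
The function $J$ is the statistical factor for a particle and an antiparticle
that swap their momenta.

Our first result is that, as $t\to\infty$,
\begin{align}
  r_2(t)&\to C_2,\qquad r_3(t)\to C_3,\label{r23}\\
  r_4(t)&=t\,C_2'C_2+L\ln t+c_4+o(1),\label{r4}\\
  r_V(t)&=O(t^{V-4})\qquad\text{for all }V\ge5.\label{rV}
\end{align}
Here $c_4$ is finite, $C_2'C_2$ is the variation of $C_2$ when $f_\pm$ change by
the leading collision term, and
\begin{align}
  C_2&=B[1],\nonumber\\
  C_3&=-B\big[\re P_R(p_1+p_2)+2\re Q_R(p_1-p_3)+2\re Q_R(p_1-p_4)\big],
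\label{C23}\\
  L&=\int d\mu(\vp)\,d\mu(\vk)\,\big[\chi_+(\vp)-\chi_-(\vp)\big]
   K(\vp,\vk)J(\vp,\vk).
\label{L}
\end{align}
Among the skeleton diagrams with $V\ge5$, only the charged ring can grow as fast
as $t^{V-4}$. For $V\ge7$ this is true among all diagrams. The structure of
$C_3$ is that found in~\cite{HR}.

For the proof we sort the diagrams. A \emph{skeleton} is a vacuum diagram that
cannot be disconnected by cutting two lines. The only diagram with $V=2$ has
four parallel lines, and those with $V=3$ are rings. For $V=4$, complementary
pairs of vertices are joined by equal numbers of lines. These numbers are
$(2,2,0)$, which gives the rings, or $(2,1,1)$, which is another skeleton, or
$(3,1,0)$, which is the second order diagram with a self-energy insertion. We
bound the skeletons and the diagrams with insertions in general, and then
evaluate the rings and the diagram $(3,1,0)$.

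\subsubsection*{Skeletons}

Call $g(t,\vx)=\int d^3k\,h(\vk)e^{i\vk\cdot\vx-i\omega_kt}$ a \emph{wave} if
$h$ is smooth and compactly supported. Every line, marked or not, is a finite
sum of waves at times $\pm t$, multiplied by step functions of $t$. With
$\br t=1+|t|$ and norms taken in $\vx$,
\beq
  \|g(t)\|_2\le c,\qquad\|g(t)\|_\infty\le c\br t^{-3/2}.
\label{disp}
\eeq
Here and below $c$ denotes a constant. The first bound is Plancherel's theorem,
which also shows that convolution with $g(t)$ is bounded on $L^2$ uniformly in
$t$. The second is the stationary phase estimate~\cite{Stein}, which applies
because the Hessian of $\omega_k$ is positive definite. Since $|\vv_k|<1$,
integration by parts also gives $|g|\le c_N|\vx|^{-N}$ for $|\vx|\ge2\br t$ and
every $N$.

We use a theorem of Nash-Williams~\cite{NW}: the lines of a graph can be divided
into two forests if every set of $l\ge1$ vertices spans at most $2l-2$ lines. In
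a skeleton with $n$ vertices, at least four lines leave each proper subset, so a
proper subset spans at most $(4l-4)/2=2l-2$ lines. Now remove any two lines. The
remaining $2n-2$ lines satisfy the condition, and hence form two spanning trees.
We apply the Cauchy-Schwarz inequality to the two trees and integrate each from
its leaves inward. For arbitrary functions $g_e$ on the lines this gives
\beq
  \int d^{3(n-1)}x\prod_e|g_e|\le
  \|g_{e_1}\|_\infty\|g_{e_2}\|_\infty\prod_{e\ne e_1,e_2}\|g_e\|_2 ,
\label{trees}
\eeq
where $e_1\neq e_2$ can be chosen freely.

The largest gap between consecutive vertex times is at least $R/(V-1)$, and at
least four lines cross it. Taking two of them as $e_1,e_2$, we find for every
skeleton
\beq
  |A|\le c\br R^{-3}.
\label{R3}
\eeq
So~(\ref{window}) converges for $V\le3$, is $O(\ln t)$ for $V=4$, and is
$O(t^{V-4})$ for $V\ge5$.

This can be improved if $V\ge4$ and the skeleton is not a ring. A triple line
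would allow a cut of two lines, so some pair of vertices $i,j$ is joined by
exactly one line. Let $R\ge1$, and let $\Delta$ be the smallest difference of
two vertex times. Fix a third vertex at the origin. Up to an error $O(R^{-N})$
we may restrict all positions to the ball of radius $2V\br R$, because otherwise
one line of a given spanning tree is longer than $2\br R$.

We integrate over $\vx_i$ and $\vx_j$ first. The product of the other three
lines at $i$ has $L^2$ norm at most $c\Delta^{-3}$ in $\vx_i$, and likewise at
$j$. The line between $i$ and $j$ is a bounded operator on $L^2$, so this
integral is at most $c\Delta^{-6}$. There remain $2V-7$ lines, each bounded by
$c\Delta^{-3/2}$, and $V-3$ integrations over the ball. Therefore
\beq
  |A|\le c\,R^{-9/2}\,(R/\Delta)^{3V-9/2}.
\label{gain}
\eeq
For $V=4$ this is at most $cR^{-15/4}$ when $\Delta\ge R^{9/10}$. The remaining
times make up a fraction $O(R^{-1/10})$ of those with given $R$, and there we
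use~(\ref{R3}). Hence the diagram $(2,1,1)$ is absolutely convergent.

For $V\ge5$ we rescale all times by $t$. By~(\ref{gain}), $t^3A$ tends to zero
at almost every point. By~(\ref{R3}) it is dominated by $cR^{-3}$, which is
locally integrable in $V-1\ge4$ dimensions. So these diagrams are $o(t^{V-4})$.

\subsubsection*{Insertions}

Divide the vertices of a general diagram into classes that cannot be separated
by cutting two lines. Suppose there are $j\ge2$ classes. Take a largest one,
with $n$ vertices, as the root. The diagram is then a skeleton on the root whose
lines carry self-energy insertions. Each insertion is a skeleton on another
class with one line removed, and may carry insertions itself. Since there are no
tadpoles, every class has at least two vertices.

At fixed times, a line with insertions is a spatial convolution of free lines
and self-energies. The free lines combine into a sum of waves with time
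arguments $\pm t_a\pm t_b+t'$. Here $t_a,t_b$ are the times at the ends of the
line, and $t'$ depends only on the times in its insertions. By Young's
inequality, the $L^2$ and $L^\infty$ norms of the line are bounded by those of
the waves times the $L^1$ norms of the self-energies. These $L^1$ norms are
bounded by~(\ref{trees}), with the removed line in the role of $e_1$.

Proceeding recursively, we obtain two factors $\br{\pm t_a\pm t_b+t'}^{-3/2}$
from the root and one from each other class. If $n\ge3$, we choose the two lines
of the root between different pairs of vertices. We fix one time of the root and
integrate the others over $[-t,t]$, starting with the root and moving outward.
Each of the factors makes one integration converge uniformly in $t'$, except
that for $n=2$ the two factors of the root serve the same integration. The
diagram is therefore
\beq
  O(t^{V-2-j})\quad\text{if }n\ge3,\qquad
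  O(t^{V-1-j})=O(t^{V/2-1})\quad\text{if }n=2.
\label{ins}
\eeq
For $V\ge5$ both are $O(t^{V-4})$. Together with~(\ref{R3}) this
proves~(\ref{rV}).

For $V\ge7$ the bounds~(\ref{ins}) are $o(t^{V-4})$ unless $j=2$. In that case
$n\ge4$, and only one line of the root carries an insertion. We can then take
for $e_1,e_2$ two free lines across the largest time gap of the root. The root
gives at most $ct^{n-4}\ln t$ and the insertion $ct^{V-n-1}$. The product is
again $o(t^{V-4})$.

\subsubsection*{Rings}

In a ring all bubbles carry the same spatial momentum $\vq=\rho\,\ve$, with
$|\ve|=1$. The cutoff confines $\rho$ to a bounded range. By~(\ref{prop}), a
bubble is an integral over $\vk$ of terms with frequencies
$\pm\omega_{k+q/2}\pm\omega_{k-q/2}$. We call a term \emph{hard} if the signs
agree and \emph{soft} otherwise.

A hard term is $O(\br t^{-3/2})$ uniformly in $\vq$, again by stationary phase.
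In a soft term the frequency is $\pm\rho h$, with
\beq
  h=\int_{-1/2}^{1/2}ds\;\ve\cdot\vv_{k+sq}.
\eeq
This function is smooth up to $\rho=0$, with $|h|<1$ and $\ve\cdot\nabla_kh>0$.
We can therefore use $h$ as an integration variable. Apart from the step
functions, a soft term then has the form $F(\rho t;\rho,\ve)$. The function $F$
is smooth, and it decreases rapidly in its first argument together with its
derivatives.

Integrated in absolute value over $[-t,t]$, a hard term gives $O(1)$ and a soft
term $O(\min(t,1/\rho))$. The $V$ time differences around the ring add up to
zero, so we integrate over $V-1$ of them and bound the last bubble by a
constant. A ring with at least one hard term is thus bounded by
$c\int d^3q\,\min(t,1/\rho)^{V-2}$. It converges absolutely for $V\le4$ and is
$o(t^{V-4})$ for $V\ge5$.

If all terms are soft, we rescale the times by $\rho$ and obtain
\beq
  \int_0^\infty d\rho\,\rho^{3-V}\,\Phi_V(\rho t,\rho).
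\label{soft}
\eeq
Here $\Phi_V(y,\rho)$ is the product of the functions $F$, integrated over $\ve$
and over rescaled times with $R<y$, and summed over labels and markings. It is
bounded, Lipschitz in $\rho$ uniformly in $y$, and zero for large $\rho$. It is
$O(y^{V-1})$ for small $y$, and approaches $\Phi_V(\infty,\rho)$ with an error
$O(1/y)$.

For $V\le3$ the integral~(\ref{soft}) converges absolutely. For $V=4$ we
subtract $\Phi_4(\rho t,0)\theta(1-\rho)$ from $\Phi_4(\rho t,\rho)$. The
difference contributes a finite limit, by dominated convergence. The subtracted
term gives
\beq
  \int_0^t\frac{dy}y\,\Phi_4(y,0)=\Phi_4(\infty,0)\ln t+\text{const}+o(1).
\label{log}
\eeq
For $V\ge5$, the substitution $y=\rho t$ shows that~(\ref{soft}) divided by
$t^{V-4}$ tends to $\int_0^\infty dy\,y^{3-V}\Phi_V(y,0)$.

Now add the markings of the two lines of a soft bubble. In a neutral bubble this
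produces the difference of $\chi_+$, or of $\chi_-$, at two momenta that differ
by $\vq$. It vanishes at $\rho=0$, so $\Phi_V(y,0)=0$ for neutral rings. In a
charged bubble it produces $\chi_+(\vk+\vq/2)-\chi_-(\vk-\vq/2)$, which need not
vanish. This proves our statement about the dominant diagrams.

\subsubsection*{Coefficients}

At fixed $\vq\ne0$ all bubbles are integrable in time, so we can take
$t=\infty$ and pass to frequencies. The charged ring has the weight
$\kappa^V/V$, with $\kappa=\lambda/2$. For $V=2$ this is also the correct weight
of the diagram with four parallel lines. The sum over $V$ and over the labels is
$-\int\frac{d^4q}{(2\pi)^4}\ln D$, with the usual determinant
\beq
  D=(1+i\kappa P^{++})(1-i\kappa P^{--})-\kappa^2P^<P^>.
\eeq
Inserting $P^{++}=P^<-iP_R$ and $P^{--}=P^>+iP_R$ gives $D=|1+\kappa P_R|^2$.

By~(\ref{mark}), marking a line means varying the last term of $D$ with
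$\delta P^>=P^>_\chi$ and $\delta P^<=-P^<_\chi$. The index $\chi$ indicates a
factor $\chi(p_1)+\chi(p_2)$ for the two lines of the bubble. The marked charged
rings are thus generated by
\beq
  \int\frac{d^4q}{(2\pi)^4}\,
  \frac{\kappa^2\,(P^>_\chi P^<-P^<_\chi P^>)}{|1+\kappa P_R|^2}
  =B\bigg[\frac{\lambda^2}{|1+\kappa P_R(p_1+p_2)|^2}\bigg].
\label{charged}
\eeq
To obtain the right hand side we have symmetrized under
$(p_1,p_2)\leftrightarrow(p_3,p_4)$.

The neutral ring has the weight $\lambda^V/2V$ for $V\ge3$. The same steps show
that it is generated by $2B[\lambda^2|1+\lambda Q_R(p_1-p_3)|^{-2}]$. Expanding
to third order and symmetrizing in $p_3,p_4$, we obtain~(\ref{r23})
and~(\ref{C23}).

To find $\Phi_4(\infty,0)$, we insert into~(\ref{charged}) the soft terms with
$F$ taken at $\rho=0$. From~(\ref{prop}) these are
\beq
\begin{split}
  P^>&\simeq2\int d\mu\,(1+f_+)f_-\,2\pi\delta(q_0-\vq\cdot\vv),\\
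  P^<&\simeq2\int d\mu\,f_+(1+f_-)\,2\pi\delta(q_0-\vq\cdot\vv),\\
  P_R&\simeq2Z,\qquad
  Z=\int d^3v\,\frac{\nu(\vv)}{q_0-\vq\cdot\vv+i0}.
\end{split}
\label{scaling}
\eeq
The term of order $\lambda^4$ becomes
\beq
  \int d\mu(\vp)d\mu(\vk)\,\big[\chi_+(\vp)-\chi_-(\vp)\big]J(\vp,\vk)
  \int\frac{d^3q}{4\pi^2}\,\delta\big(\vq\cdot(\vv_p-\vv_k)\big)
  \big[3(\re Z)^2-(\im Z)^2\big],
\label{fourth}
\eeq
with $q_0=\vq\cdot\vv_p$. The number $\Phi_4(\infty,0)$ is the coefficient of
$d\rho/\rho$ in this expression.

The $\delta$-function confines $\vq$ to the plane perpendicular to
$\vv_p-\vv_k$, where we use polar coordinates $\rho,\vartheta$. For $\vv$ we use
cylindrical coordinates about the line through $\vv_p$ and $\vv_k$. The distance
from this line cancels between the measure and the denominator of $Z$, and we
find
\beq
  \rho Z=\int_0^{2\pi}\frac{\sigma(\alpha)\,d\alpha}{\cos(\vartheta-\alpha)+i0},
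  \qquad
  \frac1{\cos\vartheta+i0}=-i\sum_{n\in\mathbb Z}i^{|n|}e^{in\vartheta}.
\eeq
The series follows from
$(\cos\vartheta+i0)^{-1}=-i\int_0^\infty ds\,e^{is\cos\vartheta}$ and the fact
that the Bessel functions of order $|n|$ have unit integral over $s>0$. Its
coefficients have modulus one. They are real for odd $n$ and imaginary for even
$n$. With $\sigma_\pm=[\sigma(\alpha)\pm\sigma(\alpha+\pi)]/2$, Parseval's
identity gives
\beq
  \frac{\rho^2}{4\pi^2}\int d\vartheta\,\big[3(\re Z)^2-(\im Z)^2\big]
  =\int d\alpha\,(3\sigma_-^2-\sigma_+^2)=|\vv_p-\vv_k|\,K(\vp,\vk).
\eeq
Hence $\Phi_4(\infty,0)=L$.

\subsubsection*{The insertion at fourth order}

Only the diagram $(3,1,0)$ is left. Let the triple lines join the vertices $1,2$
and $3,4$, and put $\tau=t_1-t_2$, $\tau'=t_3-t_4$, $s=t_2-t_3$. For given
labels and marking it is a constant times
\beq
  \int d^3k\;\Sigma(\tau,\vk)\,\Sigma'(\tau',\vk)\,
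  G(s,\vk)\,G'(-s-\tau-\tau',\vk),
\eeq
where $\Sigma,\Sigma'$ are the triple lines and $G,G'$ the single ones.
By~(\ref{disp}) we have $\|\Sigma(\tau)\|_2\le c\br\tau^{-3}$, and so
\beq
  \int d^3k\,|\Sigma\Sigma'|\le c\br\tau^{-3}\br{\tau'}^{-3}.
\label{dom}
\eeq

Let $b=|\tau|+|\tau'|$. For $s>b$ and for $s<-b$ the step functions in $GG'$ are
constant. There $GG'$ is a term independent of $s$ plus terms proportional to
$e^{\pm2i\omega_ks}$. The condition $R<t$ restricts $s$ to an interval with ends
at $\pm t+O(b)$. Since $\omega_k\ge m$, the integral over $s$ is a term linear
in $t$ plus a remainder bounded by $c(1+b)$, for all $t$.

At fixed $\tau,\tau'$ and large $t$, the remainder consists of a constant and
terms proportional to $e^{\pm2i\omega_kt}$. The latter tend to zero after the
integration over $\vk$, by the Riemann-Lebesgue lemma. The product of $1+b$
and~(\ref{dom}) is integrable over $\tau$ and $\tau'$. By dominated convergence
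the diagram is therefore linear in $t$, up to a constant and a term $o(1)$.

The slope comes from configurations in which one pair of vertices is much
earlier than the other. Sum first over the label of the latest vertex. Markings
on lines that do not end there cancel, and the others turn this vertex into
$i[H_I,N_\chi]$. The earlier pair is then an ordinary insertion in one of the
four lines of the second order diagram. Summed over its labels, it gives the
second order change of a two-point function at later times, caused by an
interaction at earlier times. The part independent of $s$ is the change of
$\br{a^\dagger a}$ and $\br{b^\dagger b}$ per unit time, which is the leading
collision term. Since $C_2$ is linear in each of its four lines, the slope is
$C_2'C_2$. Together with~(\ref{log}) and the convergence of the diagram
$(2,1,1)$, this proves~(\ref{r4}).

\subsection{Collision term}

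The term linear in $t$ only reflects the evolution of the distributions. By the
bound on $\|\Sigma(\tau)\|_2$, the coefficient of $\lambda^2$ in $f_\pm(t)$ is
$t$ times the leading collision term plus a function that converges in $L^2$ to
some $\beta$. The same bound makes $C_2'$ continuous on $L^2$. Through fourth
order and at large times, the rate~(\ref{rate}) is therefore
\beq
  \lambda^2C_2[f(t)]+\lambda^3C_3[f(t)]+\lambda^4\big(C_4+L\ln t+o(1)\big),
  \qquad C_4=c_4-C_2'\beta .
\label{kinetic}
\eeq
Thus the collision term exists at order $\lambda^4$ if and only if $L$ vanishes
for all $\chi$. This is the case when $f_+=f_-$, since then $\nu=0$.

A nonzero $L$ cannot be removed by a perturbative redefinition of the
distribution function. Indeed, the solution of an equation
$\partial_tf=\sum_V\lambda^VC_V[f]$ is a polynomial in $t$ at each order in
$\lambda$. It remains one after a time independent change of variables.

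The meaning of the logarithm follows from~(\ref{rV}). At times $t=\tau/\lambda$
with fixed $\tau$, every order $V\ge5$ contributes $O(\lambda^4)$. These times
are long compared with the duration of a collision and short compared with the
relaxation time $1/\lambda^2$. Term by term, the rate is then given
by~(\ref{expansion}), together with the drift $\lambda^4tC_2'C_2$ already
accounted for in~(\ref{kinetic}). No higher order changes the coefficient of
$\lambda^4\ln(1/\lambda)$.

Our second result is that~(\ref{expansion}) is reproduced by a standard
collision term. We keep the charged rings~(\ref{charged}) to all orders and add
the neutral bubbles at one loop:
\beq
  {\cal M}=\lambda\,
  \frac{1-\lambda\re Q_R(p_1-p_3)-\lambda\re Q_R(p_1-p_4)}
       {1+\frac\lambda2P_R(p_1+p_2)}.
\label{M}
\eeq
Assume that $f_+>f_-$, or that $f_+<f_-$, throughout the support of $u$. We
claim that, as $\lambda\to0$,
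\beq
  B\big[|{\cal M}|^2\big]
  =\lambda^2C_2+\lambda^3C_3+\lambda^4\ln(1/\lambda)\,L+O(\lambda^4).
\label{final}
\eeq
The probability $|{\cal M}|^2$ is non-negative. It is invariant under
$1\leftrightarrow2$, $3\leftrightarrow4$ and $(12)\leftrightarrow(34)$. The
choices $\chi=1$ and $\chi=p^\mu$ in~(\ref{B}) give the conservation laws, and
for $f_\pm>0$ the choice $\chi=\ln(G^>/G^<)$ gives the H-theorem.

To prove~(\ref{final}), put $q=p_1+p_2$. The function $Q_R$ is bounded, because
the soft part of $Q^>-Q^<$ contains a difference of distribution functions that
is $O(\rho)$. The soft parts of $P^\gtrless$ are $O(1/\rho)$ and live on
$|q_0|\le\rho$. The hard parts are bounded and live on timelike $q$ with
$|q_0|\ge2m$, where $P_R$ and $Z$ are bounded too. Everywhere $Z=O(1/\rho)$ and
$P_R=2Z+O(1)$.

The absolute value of the integrand of $B[1]$, integrated at fixed $q$, is at
most $cP^>P^<$. A shell of thickness $d\rho$ therefore has weight at most
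$c\rho\,d\rho$.

Choose $\Lambda$ such that $|\lambda P_R|\le1$ for $\rho\ge\Lambda\lambda$. In
this region
\beq
  |{\cal M}|^2=\lambda^2+\lambda^3w_3
  +\lambda^4\big[3(\re Z)^2-(\im Z)^2\big]
  +O\big(\lambda^4/\rho+\lambda^5/\rho^3\big),
\eeq
where $w_3=O(1/\rho)$ is the function with $C_3=B[w_3]$ in~(\ref{C23}). The
remainder integrates to $O(\lambda^4)$. The first two terms can be extended to
$\rho=0$ with an error of the same size. In the third term we may
use~(\ref{scaling}), since the corrections are smaller by a factor $\rho$. This
gives~(\ref{fourth}) with $\rho\ge\Lambda\lambda$, which is
$L\ln(1/\lambda)+O(1)$.

It remains to bound the region $\rho<\Lambda\lambda$. For timelike $q$ we have
$|{\cal M}|\le c\lambda$, and the contribution is $O(\lambda^5)$. For spacelike
$q$, the integrand of $P^<-P^>$ contains $f_+(\vk+\vq/2)-f_-(\vk-\vq/2)$ in
place of the statistical factors of $P^\gtrless$. By assumption this has a fixed
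sign and is bounded away from zero for small $\rho$. Hence
\beq
  P^\gtrless\le c\,|\im P_R|\le\frac{2c}\lambda\,
  \Big|1+\frac\lambda2P_R\Big| .
\eeq
It follows that $|{\cal M}|^2P^>P^<$ is bounded. The region
$|q_0|\le\rho<\Lambda\lambda$ has volume $O(\lambda^4)$, which completes the
proof.

The assumption on $f_+-f_-$ entered only in this last step. For arbitrary
distributions, (\ref{final}) holds if the momenta $\rho<\Lambda\lambda$ are left
out.

\subsection{Example: two temperatures}

We show that $L$ need not vanish, even arbitrarily close to equilibrium. Take an
isotropic $u$ with $u(0)=1$, and
\beq
  f_\pm=\frac1{e^{(\omega_k\mp\mu_0)/T_\pm}-1},\qquad
  0<\mu_0<m,\quad T_+>T_-.
\eeq
Then $f_+>f_-$, so~(\ref{final}) applies. For $\vp=0$ the line through $\vv_p$
and $\vv_k$ contains the origin. Therefore $\sigma(\alpha)$ has the constant
value $\sigma_0=\pi\int_0^1dv\,v\,\nu(v)>0$, and
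$K(0,\vk)=-2\pi\sigma_0^2/|\vv_k|$. The logarithmic term in the kinetic equation
for particles at rest is
\beq
  \partial_tf_+(0)\big|_{\rm log}=-\partial_tf_-(0)\big|_{\rm log}
  =-\lambda^4\ln(1/\lambda)\,\frac{\pi\sigma_0^2}{2m^2}
   \int d\mu(\vk)\,\frac{J(0,\vk)}{|\vv_k|}.
\eeq
The ratio
\beq
  \frac{f_+(1+f_-)}{f_-(1+f_+)}
  =\exp\Big(\frac{\omega_k+\mu_0}{T_-}-\frac{\omega_k-\mu_0}{T_+}\Big)
\eeq
increases strictly with $\omega_k$. Hence $J(0,\vk)>0$ for $\vk\ne0$, and the
integral is positive. The integral over $\vk$ in~(\ref{L}) is continuous in
$\vp$, so $L\ne0$ for a test function concentrated near $\vp=0$. For this plasma
the collision term has no expansion in powers of $\lambda$ beyond third order.

\section{Real scalar field}
\label{sec:real}

For a real field with the interaction $\lambda\phi^4/4!$ the diagrams are the
same, except that the lines carry no arrows and the weights change. The bounds
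on skeletons and insertions use neither the arrows nor the weights. The
treatment of the diagram $(3,1,0)$ is also unchanged.

There is now only one kind of bubble. Its marked soft part contains the
difference $\chi(\vk+\vq/2)-\chi(\vk-\vq/2)$, which vanishes at $\vq=0$. All
rings therefore behave like neutral ones, and~(\ref{kinetic}) holds with $L=0$.
The on-shell collision term of the real field exists through order $\lambda^4$
for every smooth distribution function.

\section{Discussion}
\label{sec:disc}

Two obstacles to loop corrections were identified in~\cite{W}: diagrams with
several cuts, and the difference between free and full propagators. Through four
loops neither prevents the existence of a collision term. The several cuts of a
ring combine into retarded bubbles, and the remaining skeleton converges. The
correction to the propagator gives the evolution of the distribution function
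and a finite remainder.

The actual obstruction is a soft excitation with charge two. Turning an
antiparticle into a particle of nearly the same momentum costs almost no energy.
If $f_+\ne f_-$, the corresponding bubble grows like $1/|\vq|$, and the loop
expansion fails at $|\vq|\sim\lambda$. Similar excitations are known as spin
waves in polarized gases~\cite{LL} and as flavor waves in neutrino
plasmas~\cite{F}. The summation of bubbles is the one familiar from the
Lenard-Balescu equation~\cite{LB} and the $1/N$ expansion~\cite{Berges}. What we
add is the proof that it captures the only divergence at fourth order beyond the
kinetic drift, and the leading skeleton divergence at every higher order,
together with the coefficient~(\ref{L}).

The logarithm differs from the $\sqrt\lambda$ correction of the massless theory,
which comes from soft particles~\cite{Moore}. Here the particles are massive and
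only the momentum transfer is soft. It is also not an effect of the cutoff: if
$u=1$ on the support of $f_\pm$, then $L$ does not depend on $u$.

We have not proved convergence of the perturbation series. In particular, the
agreement of~(\ref{final}) with the field theory is established term by term at
times of order $1/\lambda$, and not up to the relaxation time. We also do not
claim that $C_4$ has the standard form, and for the real field the first
divergent order remains to be found.

\begin{thebibliography}{99}

\bibitem{CM} M.~E.~Carrington and S.~Mr\'owczy\'nski, Phys.\ Rev.\ D {\bf 71},
065007 (2005).

\bibitem{W} S.~Weinstock, \emph{Boltzmann collision term}, hep-ph/0510417.

\bibitem{IKV} Yu.~B.~Ivanov, J.~Knoll and D.~N.~Voskresensky, Nucl.\ Phys.\ A
{\bf 672}, 313 (2000).

\bibitem{CH} S.~Caron-Huot, \emph{Heavy quark energy losses in the quark-gluon
plasma: beyond leading order}, M.Sc.\ thesis, McGill University (2007).

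\bibitem{HKL} M.~J.~Hyrk\"as, D.~Karlsson and R.~van Leeuwen, \emph{Cutting
rules and positivity in finite temperature many-body theory}, arXiv:2203.11083.

\bibitem{HR} X.-Y.~Hu and V.~Rosenhaus, \emph{Beyond the Boltzmann equation for
weakly coupled quantum fields}, arXiv:2503.09932.

\bibitem{RSSS} V.~Rosenhaus, D.~Schubring, M.~S.~J.~Shuvo and M.~Smolkin,
\emph{Loop diagrams in the kinetic theory of waves}, arXiv:2308.00740.

\bibitem{DC} J.~R.~Dorfman and E.~G.~D.~Cohen, J.\ Math.\ Phys.\ {\bf 8}, 282
(1967).

\bibitem{KD} T.~R.~Kirkpatrick and J.~R.~Dorfman, Phys.\ Rev.\ A {\bf 28}, 1022
(1983).

\bibitem{RF} V.~Rosenhaus and G.~Falkovich, \emph{Interaction renormalization
and validity of kinetic equations for turbulent states}, arXiv:2308.00033.

\bibitem{TKO} G.~Tibone, G.~Krstulovic and M.~Onorato, \emph{Cascades in the
kinetic equation for the Majda-McLaughlin-Tabak model}, arXiv:2606.07763.

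\bibitem{DK} A.~Dymov and S.~Kuksin, \emph{Formal expansions in stochastic model
for wave turbulence 2: method of diagram decomposition}, arXiv:1907.02279.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis} (Princeton University
Press, 1993), Chap.~VIII.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, J.\ London Math.\ Soc.\ {\bf 39}, 12
(1964).

\bibitem{LL} C.~Lhuillier and F.~Lalo\"e, J.\ Phys.\ (Paris) {\bf 43}, 197
(1982).

\bibitem{F} D.~F.~G.~Fiorillo, \emph{Collective flavor conversion in dense
neutrino plasmas}, arXiv:2609.19256.

\bibitem{LB} A.~Lenard, Ann.\ Phys.\ {\bf 10}, 390 (1960); R.~Balescu, Phys.\
Fluids {\bf 3}, 52 (1960).

\bibitem{Berges} J.~Berges, Nucl.\ Phys.\ A {\bf 699}, 847 (2002).

\bibitem{Moore} G.~D.~Moore, \emph{Next-to-leading order shear viscosity in
$\lambda\phi^4$ theory}, arXiv:0706.3692.

\end{thebibliography}

\end{document}
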